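\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\ech}{\mathfrak{c}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}
\newcommand{\bs}{\bar{\mathsf{s}}}
\newcommand{\by}{\bar{\mathsf{y}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Triangular limits without the classification of staircases]
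{Full fillings and triangular limits without the classification of staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magill proved that a closed symplectic four-manifold whose almost toric base
diagrams converge nontrivially to a triangle has a full filling at its
accumulation point, and that the converse holds for the one-point blowups
$H_b$ of $\CP^2$. We give short proofs of both theorems. The first follows
from the homology class of a single edge. For the second, we show that a full
filling permits a sequence of mutations that drives all the nodal vertices to
one point of the boundary. This uses one elementary inequality between ECH
capacities, and nothing from the classification of infinite staircases.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a closed symplectic four-manifold with an almost
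toric fibration over a disk. Put $\vol(M)=\int_M\omega^2$ and
$\per(M)=c_1(M)\cdot[\omega]$, and let
$E(a,a')=\{\pi|z_1|^2/a+\pi|z_2|^2/a'<1\}\subset\C^2$. For $z\geq1$, the
\textbf{ellipsoid embedding function} $c_M(z)$ is the infimum of the $\lambda$
for which $E(1,z)$ embeds symplectically in $(M,\lambda\omega)$. Comparing
volumes gives $c_M(z)\geq\sqrt{z/\vol(M)}$. When
\begin{equation}\label{eq:acc}
z+\frac1z=\frac{\per(M)^2}{\vol(M)}-2
\end{equation}
has a solution $z\geq1$, that solution is the \textbf{accumulation point}
$\acc(M)$. If the volume bound is attained there, $M$ has a \textbf{full filling
at the accumulation point}. By Cristofaro-Gardiner, Holm, Mandini and Pires
\cite{CGHMP}, this is necessary for $c_M$ to have an infinite staircase, such
as the one McDuff and Schlenk found for the ball \cite{McSch}.

Magill \cite{M3} related these fillings to almost toric base diagrams. Such a
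\textbf{diagram} is a convex polygon with nodes, each joined to the boundary by
a cut along its eigenline. Its area is $\vol(M)/2$ and its affine perimeter is
$\per(M)$. It is in \textbf{standard position} if it has a Delzant corner at
the origin $O$, at which no cut ends, with edges $OX$ and $OY$ on the positive
$x$- and $y$-axes.

\begin{definition}[\cite{M3}]\label{def:converge}
Let $\Delta$ be the triangle with vertices $O$, $(A,0)$, $(0,B)$, where
$A,B>0$. Diagrams $Q_k$ in standard position \emph{converge nontrivially} to
$\Delta$ if their polygons have Hausdorff limit $\Delta$, no polygon occurs
infinitely often, and $|OX_k|\to A$, $|OY_k|\to B$.
\end{definition}

We reprove the two main theorems of \cite{M3}.

\begin{mainthm}[Magill]\label{thm:A}
If diagrams for $M$ converge nontrivially to $\Delta$, then $\acc(M)$ exists
and equals $\max\{A/B,B/A\}$, and $M$ has a full filling at the accumulation
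point.
\end{mainthm}

Let $H_b$, $0\leq b<1$, be the blowup of $\CP^2$ in which the line $L$ has area
$1$ and the exceptional sphere $e$ has area $b$, with $H_0=\CP^2$.

\begin{mainthm}[Magill]\label{thm:B}
For every $b\in[0,1)$, the manifold $H_b$ has a full filling at the
accumulation point if and only if some sequence of diagrams for $H_b$ converges
nontrivially to a triangle.
\end{mainthm}

By \cite{MMW,MPW}, the function $c_{H_b}$ has an infinite staircase exactly
when $\acc(H_b)$ is irrational and there is a full filling there. So, as in
\cite{M3}, the two theorems identify staircases with triangular limits of
irrational slope. Only this corollary needs \cite{MMW,MPW}.

Theorem~\ref{thm:A} reduces to the equality $\per(M)=A+B$, an idea from
\cite[Lemma~4.1.6]{M2}. In \cite{M3} the equality is obtained by showing that
all edges off the axes shrink in affine length, with separate arguments for
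rational and irrational $A/B$. We keep two ingredients of that proof, the
sphere attached to an edge and the signature of $M$. We apply them to one edge
of each diagram and pass to the limit in homology, which needs no cases.

The larger saving is in Theorem~\ref{thm:B}. The proof in \cite{M3} starts from
the list of all $b$ with a full filling, the outcome of
\cite{BHM,MM,MMW,MPW}. It then finds a sequence for each family on the list,
relying on \cite{CV,CGHMP,M1,M2}. We never determine which $b$ have a full
filling. Instead we mark the boundary point at affine distance $A$ from $O$
and choose each mutation according to the position of the vertices relative to
this point. The filling hypothesis shows that the chosen mutation can be
performed, and a quadratic identity shows that the vertices close in on the
marked point. We do not address the conjecture in \cite{M3} that
Theorem~\ref{thm:B} holds for all $M$.

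Several tools are borrowed. Mutations were first used to embed ellipsoids in
\cite{CV,CGHMP}. The names of our mutations, their description by linear
recursions, and the extra mutation that ends the proof of
Lemma~\ref{lem:growth} come from \cite{MMW,M1,M2,M3}. Lemma~\ref{lem:ech} is
the standard obstruction from a quasi-perfect class \cite{BHM}, and
McDuff and Siegel \cite{McSi} showed that eigenlines carry such obstructions.
The computation in Lemma~\ref{lem:class} is the mutation of exceptional
collections \cite{GR}. Our descent was suggested by the Derksen--Weyman
algorithm for quivers \cite{DW} (see also \cite{Pa}), though it uses no result
about quivers.

\section{From a triangular limit to a full filling}

We first prove Theorem~\ref{thm:A} assuming the following lemma, whose classes
also appear in \cite{M3}.

\begin{lemma}\label{lem:edge}
Suppose a diagram for $M$ in standard position has an edge on the line
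$rx+sy=h$, where $r,s$ are coprime positive integers. Then some
$C\in H_2(M;\Z)$ satisfies
\[
\omega(C)=h,\qquad C^2=rs,\qquad c_1(C)=r+s+1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Areas converge, so $\vol(M)=AB$. We claim that $\per(M)=A+B$.

Choose points of $\partial Q_k$ tending to the midpoint of the hypotenuse of
$\Delta$, and edges of $Q_k$ containing them. Any limit of the lines through
these edges supports $\Delta$ at that midpoint, so it is the line of the
hypotenuse. For large $k$ the line is therefore $r_kx+s_ky=h_k$ with $r_k,s_k$
coprime and positive, and its intercepts $A_k=h_k/r_k$ and $B_k=h_k/s_k$ tend
to $A$ and $B$. Take $C_k$ from Lemma~\ref{lem:edge}, and put
$\ell_k=h_k/(r_ks_k)$ and $D_k=\ell_kC_k$. If $\Omega$ is the Poincar\'e dual
of $[\omega]$, then
\[
D_k^2=D_k\cdot\Omega=A_kB_k,\qquad c_1(D_k)=A_k+B_k+\ell_k .
\]
Since $\Omega^2=AB$, both $(D_k-\Omega)\cdot\Omega$ and $(D_k-\Omega)^2$ tend
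to zero. The manifold $M$ is rational \cite{LS}, so the intersection form is
negative definite on $\Omega^\perp$. Hence $D_k\to\Omega$, and applying $c_1$
gives
\[
\ell_k\longrightarrow\per(M)-A-B.
\]
If this limit were nonzero, the integral sequences $C_k=D_k/\ell_k$,
$r_k=B_k/\ell_k$ and $s_k=A_k/\ell_k$ would converge, and so be eventually
constant. So would $h_k=\omega(C_k)$. For large $k$ our line would then be the
line of the hypotenuse, giving $Q_k\subseteq\Delta$, and $Q_k=\Delta$ by
equality of areas. This contradicts nontriviality and proves the claim.

Thus $A/B$ and $B/A$ solve \eqref{eq:acc}. Say $A\geq B$. A diagram in standard
position gives embeddings of $E(\lambda|OX|,\lambda|OY|)$ in $M$ for all
$\lambda<1$ \cite[Proposition~2.35]{CGHMP}. So $E(\lambda A,\lambda B)$ embeds
for all $\lambda<1$, and $c_M(A/B)\leq1/B$, which is the volume bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
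Take a closed interval $J$ inside the edge on which no cut ends. Nodal slides
preserve $M$ up to symplectomorphism \cite[Proposition~6.2]{S}, so we may
shorten the cuts until they miss the convex hull of $O$ and $J$. Near this hull
the fibration is toric, and near $O$ it is the moment map of $\C^2$.

For $R\in J$, let $S_R$ be the union of the circles
$\vartheta\mapsto(r\vartheta,s\vartheta)$ in the fibers over the segment $OR$.
The circle collapses at both ends, so $S_R$ is a topological sphere, of area
$\int_{OR}(r\,dx+s\,dy)=h$. Its class $C$ is independent of $R$. Near the
point $o$ over $O$, it is a cone on an $(r,s)$ torus knot. Two of these spheres
meet only at $o$, so $C^2$ is the linking number $rs$ of two such knots on
nested tori. The preimage of the boundary of the diagram is dual to $c_1$
\cite[Proposition~8.2]{S}. It meets $S_R$ once positively over $R$, and
otherwise only at $o$, where the knot links the two coordinate circles $r$ and
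$s$ times. Hence $c_1(C)=r+s+1$.
\end{proof}

\section{From a full filling of $H_b$ to a triangular limit}

Put $P=\per(H_b)=3-b$, and define $A,B$, up to order, by
\[
A+B=P,\qquad AB=1-b^2.
\]
As $2(P-2)-(1-b^2)=(1-b)^2>0$, these numbers are real and positive, and $2$
lies strictly between them. Their ratio solves \eqref{eq:acc}. \emph{In the
rest of the paper we assume that $H_b$ has a full filling at the accumulation
point.} This means that $E(\lambda A,\lambda B)$ embeds in $H_b$ for all
$\lambda<1$.

Parametrize the boundary of a diagram counterclockwise from $O$ by affine
length $t\in[0,P]$. We say that the diagram \textbf{contracts} if, for every
$\varepsilon>0$, finitely many mutations fixing the corner $O$ bring all other
vertices into the range $|t-A|<\varepsilon$.

\begin{prop}\label{prop:main}
Let $A$ be the larger of the two numbers. Then $H_b$ has a diagram that
contracts.
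\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
One direction is Theorem~\ref{thm:A}. For the other,
Proposition~\ref{prop:main} gives diagrams $Q_k$ with $|OX_k|\to A$ and
$|OY_k|\to P-A=B$. Each $Q_k$ is convex, lies in the quadrant, has area $AB/2$
and contains the triangle $OX_kY_k$, whose area tends to $AB/2$. So
$Q_k\to\Delta$. No polygon occurs infinitely often, since
$|OX_k|+|OY_k|<P=A+B$ for all $k$.
\end{proof}

Sections~\ref{ss:mut} and~\ref{ss:obs} set up the mutations and the obstruction
for $b>0$. Section~\ref{ss:crit} gives two criteria for contraction, and
Section~\ref{ss:proof} proves Proposition~\ref{prop:main}.

\subsection{Background on mutations}\label{ss:mut}

See \cite{S,CV,CGHMP} for nodal trades and mutations, which change the diagram
but not the manifold. Consider a quadrilateral diagram $OXVY$ in standard
position with one cut at each of $V_1=X$, $V_2=V$, $V_3=Y$. Let $t_1<t_2<t_3$
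be the parameters of these vertices, and $w_i$ the primitive inward directions
of the cuts. Number the edges $0,1,2,3$ counterclockwise from $OX$, with
primitive directions $u_0,\dots,u_3$. Then $u_i=u_{i-1}+r_iw_i$, where
$r_i=\det(u_{i-1},w_i)$ is a positive integer. Define
\begin{gather*}
\varphi_i(t)=r_i(t-t_i),\qquad a_i=\varphi_i(A),\qquad
g_i(R)=\det(R-V_i,w_i),\\
\alpha=\det(w_1,w_2),\qquad\beta=\det(w_2,w_3),\qquad\gamma=\det(w_1,w_3).
\end{gather*}
Thus $a_i$ has the sign of $A-t_i$, and $|A-t_i|\leq|a_i|$. The affine function
$g_i$ vanishes on the eigenline through $V_i$.

Extend the parametrization of edge $j$ to a parametrization $R_j(t)$ of its
line. Then $R_0(t)=(t,0)$, $R_3(t)=(0,P-t)$ and $R_j=R_{j-1}+\varphi_jw_j$.
Therefore, for $j>i$,
\begin{equation}\label{eq:psi}
-g_i(R_j(t))=\psi(t):=\sum_{i<l\leq j}\det(w_i,w_l)\,\varphi_l(t)-\varphi_i(t).
\end{equation}
Suppose the ray from $V_i$ in direction $w_i$ exits through the interior of
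edge $j$, that is, the zero of $\psi$ lies in the open parameter interval of
that edge. Mutation at $V_i$ applies the shear $R\mapsto R-g_i(R)w_i$ to the
piece of the diagram not containing $O$. This straightens the corner $V_i$. It
preserves the other functions $\varphi_l$, and replaces $g_l$ by
$g_l+\det(w_i,w_l)g_i$ for $i<l\leq j$. The exit point becomes a vertex, with
cut direction $-w_i$ and with functions $-g_i$ and $\psi$.

Reflection in the diagonal exchanges $A$ and $B$, and takes
$(a_1,a_2,a_3;\alpha,\beta,\gamma)$ to
$(-a_3,-a_2,-a_1;\beta,\alpha,\gamma)$. It preserves the property of
contracting. We use four mutations, of which the last is the mirror image of
the first:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
&\text{ray}&\text{new }(\varphi_1,\varphi_2,\varphi_3)
&\text{new }(\alpha,\beta,\gamma)\\ \hline
\mx&X\text{ to }VY&(\varphi_2,\ \alpha\varphi_2-\varphi_1,\ \varphi_3)
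&(\alpha,\ -\gamma,\ \beta+\alpha\gamma)\\
\bs&X\text{ to }YO&(\varphi_2,\ \varphi_3,\ \alpha\varphi_2+\gamma\varphi_3-\varphi_1)
&(\beta,\ \gamma,\ \alpha)\\
\by&V\text{ to }YO&(\varphi_1,\ \varphi_3,\ \beta\varphi_3-\varphi_2)
&(\gamma+\alpha\beta,\ \beta,\ -\alpha)\\
\my&Y\text{ to }XV&(\varphi_1,\ \beta\varphi_2-\varphi_3,\ \varphi_2)
&(-\gamma,\ \beta,\ \alpha+\beta\gamma)
\end{array}
\]
The $a_i$ and the $r_i$ transform like the $\varphi_i$. A mutation is
\emph{available} if its ray exits through the interior of the stated edge.

Let $Q^0$ be the moment polygon of $H_b$ with $X=(1-b,0)$, $V=(1-b,b)$,
$Y=(0,1)$, after nodal trades at these three corners. Its data are
\begin{gather*}
w_1=(-1,1),\quad w_2=(-1,0),\quad w_3=(1,-2),\qquad r_1=r_2=r_3=1,\\
(t_1,t_2,t_3)=(1-b,\ 1,\ 2-b),\qquad(\alpha,\beta,\gamma)=(1,2,1).
\end{gather*}
From now on, all quadrilateral diagrams are obtained from $Q^0$ by available
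mutations and reflections. They satisfy
\begin{align}
a_1^2+a_2^2+a_3^2&=\alpha a_1a_2+\beta a_2a_3+\gamma a_1a_3,\label{eq:null}\\
\alpha^2+\beta^2+\gamma^2+\alpha\beta\gamma&=8.\label{eq:markov}
\end{align}
Indeed, substitution shows that reflection and each row of the table preserve
both equations. For $Q^0$ the second is clear, and the first reads
$(1-b)^2=(A-1+b)(A-2)$, which is $A(P-A)=1-b^2$.

\subsection{Background on obstructions}\label{ss:obs}

The filling hypothesis enters only through the next lemma.

\begin{lemma}\label{lem:ech}
Let $p,q$ be coprime positive integers. If $C\in H_2(H_b;\Z)$ has $C^2=pq-1$,
$c_1(C)=p+q$ and $\omega(C)>0$, then $\min\{pA,qB\}\leq\omega(C)$.
\end{lemma}

\begin{proof}
An ellipsoid embeds in $H_b$ if and only if it embeds in the toric domain $X_b$
with the same moment polygon \cite[Theorem~1.4]{CGHMP}. The ECH capacities
$\ech_0\leq\ech_1\leq\cdots$ are monotone under embeddings, and those of
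$E(A,B)$ are the numbers $iA+jB$, $i,j\in\Z_{\geq0}$, listed with multiplicity
\cite{H}. By \cite[Theorem~A.1]{CG},
$\ech_k(X_b)=\inf_l\{\ech_{k+l}(E(1,1))-\ech_l(E(b,b))\}$.

Write $C=dL-me$. The hypotheses give $d\geq|m|$. Put $k=(pq+p+q-1)/2$ and
$l=m(m+1)/2$, so that $k+l=d(d+3)/2$. Then $\ech_{k+l}(E(1,1))=d$ and
$\ech_l(E(b,b))\geq mb$, whence
$\ech_k(E(A,B))\leq\ech_k(X_b)\leq\omega(C)$. On the other hand,
$iA+jB<\min\{pA,qB\}$ implies $i/p+j/q<1$, and exactly $k$ pairs $(i,j)$
satisfy the latter inequality. So $\ech_k(E(A,B))\geq\min\{pA,qB\}$.
\end{proof}

\begin{lemma}\label{lem:class}
In every diagram, $g_i(x,y)=p_ix+q_iy-\omega(C_i)$, where $w_i=(-q_i,p_i)$ and
$C_i$ is an integral class with $C_i^2=p_iq_i-1$ and $c_1(C_i)=p_i+q_i$.
\end{lemma}

\begin{proof}
On triples $v=(p,q,C)$ define $\la v,v'\ra=pq'-C\cdot C'$. We show by induction
that the triples $v_i=(p_i,q_i,C_i)$ can be chosen with
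\[
c_1(C_i)=p_i+q_i,\qquad\la v_i,v_i\ra=1,\qquad\la v_i,v_j\ra=0\ \text{ for }i<j.
\]
For $Q^0$ take $(1,1,L-e)$, $(0,1,e)$, $(-2,-1,-L)$. Signs of the $v_i$ do not
affect the conditions, so we ignore them. Reflection swaps $p$ with $q$ and
reverses the order, which preserves the conditions. Each of $\mx,\bs,\by$
consists of one or two steps replacing an adjacent pair $(v,v')$ by
$(v'+\chi v,\,v)$, where $\chi=pq'-qp'=-\la v',v\ra$. Since
$\la v'+\chi v,v\ra=0$ and $\la v'+\chi v,v'+\chi v\ra=1$, such a step
preserves the conditions too.
\end{proof}

\begin{lemma}\label{lem:ends}
In every diagram the following hold.
\begin{enumerate}
\item If $a_1>0$ then $\alpha a_2+\gamma a_3\geq a_1$. If $a_3<0$ then
$\beta a_2+\gamma a_1\leq a_3$.
\item If $a_1>0\geq a_3$ then $\mx$ is available. If $a_1\geq0>a_3$ then $\my$
is available.
\end{enumerate}
\end{lemma}

\begin{proof}
By reflection it suffices to prove the first half of each part, so let $a_1>0$.
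We have $p_1=r_1>0$ and $\omega(C_1)=p_1t_1>0$, and $p_1A>\omega(C_1)$ because
$A>t_1$. Hence $q_1B\leq\omega(C_1)$: this is trivial if $q_1\leq0$, and
follows from Lemma~\ref{lem:ech} otherwise. As $(0,B)=R_3(A)$, equation
\eqref{eq:psi} gives
\[
a_1-\alpha a_2-\gamma a_3=g_1(0,B)\leq0,
\]
which is (1).

If also $a_3\leq0$, then $Y$ lies on the segment from $O$ to $(0,B)$. Since
$g_1(O)<0$, we get $g_1(Y)\leq0$. Equality would force $a_3=0$ and
$a_1=\alpha a_2$, and then \eqref{eq:null} would give $a_2=0$ and so $a_1=0$.
Thus $g_1(Y)<0<g_1(V)$, and the eigenline through $X$ crosses the interior of
$VY$.
\end{proof}

\subsection{Two criteria for contraction}\label{ss:crit}

The first criterion applies when a vertex lies exactly at $t=A$.

\begin{lemma}\label{lem:exact}
A diagram contracts if $a_3=0<a_2\leq a_1$, or if $a_2=0$.
\end{lemma}

\begin{proof}
In the first case put $\sigma=a_2/a_1\leq1$. By \eqref{eq:null},
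$\alpha=\sigma+1/\sigma$. So $\mx$, which is available, multiplies $(a_1,a_2)$
by $\sigma$ and preserves $\alpha$ and $a_3$. Repeat it indefinitely. If
$\sigma<1$ then $a_1\to0$. If $\sigma=1$ then $\alpha=2$, and $r_1<r_2$ because
$t_1<t_2<A$. The successive values of $r_1$ then form an increasing arithmetic
progression while $a_1$ is fixed. Either way $t_1\to A=t_3$.

If $a_2=0$ then $a_1>0>a_3$, and after a reflection we may assume
$-a_3\leq a_1$. Applying $\my$ gives the values $(a_1,-a_3,0)$, which is the
first case.
\end{proof}

\begin{lemma}\label{lem:growth}
A diagram contracts if $a_2>0>a_3$, $\alpha\geq3$, $\gamma\leq-3$ and
$0<\beta\leq-\gamma$.
\end{lemma}

\begin{proof}
Note that $a_1>0$, since $t_1<t_2<A$. We first show that $a_2<a_1/2$. Let
$f(\sigma)=\sigma^2-\alpha\sigma+1$. By \eqref{eq:null} and
Lemma~\ref{lem:ends}(1),
\[
a_1^2\,f(a_2/a_1)=a_3(\beta a_2+\gamma a_1-a_3)\geq0
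\qquad\text{and}\qquad a_2/a_1<-\gamma/\beta .
\]
But the convex function $f$ is negative at $1/2$, and by \eqref{eq:markov}
$f(-\gamma/\beta)=(8-\alpha^2)/\beta^2$ is negative too. So $a_2/a_1<1/2$.

Now apply $\mx$. This replaces $a_1$ by $a_2$ and fixes $a_3$. The new value of
$\beta$ is $|\gamma|\geq3$, and the new value of $-\gamma$ is
$\alpha|\gamma|-\beta\geq(\alpha-1)|\gamma|\geq\max\{\alpha,|\gamma|\}$. So the
new diagram has $a_1>0>a_3$ and $3\leq\alpha,\beta\leq-\gamma$. If its $a_2$ is
zero, Lemma~\ref{lem:exact} applies. Otherwise it or its mirror image satisfies
our hypotheses, and we continue with $\mx$ if $a_2>0$ and with $\my$ if
$a_2<0$.

Suppose this goes on forever. Each step divides one of $a_1,-a_3$ by more than
two and fixes the other. By reflection, assume that $\mx$ occurs infinitely
often. At those stages $t_1<t_2<A<t_3$, and $t_1\to A$. At any such stage $\my$
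is also available, and it puts all three vertices in $[t_1,t_2]$.
\end{proof}

\subsection{Reaching the criteria}\label{ss:proof}

Let $\tau=(1+\sqrt5)/2$, so that $\tau^2$ is the larger root of
$\theta^2-3\theta+1$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For $b=0$ we use the triangles of \cite{CV,CGHMP}. Trade the corners $X,Y$ of
the moment triangle of $\CP^2$. There are two nodes, with $\varphi_1=t-1$,
$\varphi_2=t-2$ and $\det(w_1,w_2)=3$. In a triangle the ray from $X$ always
exits through the interior of $YO$, and mutation gives
$(\varphi_2,3\varphi_2-\varphi_1)$ with the same determinant. Here $A=\tau^2$
and $(a_1,a_2)=(\tau,\tau^{-1})$. Each mutation multiplies this pair by
$\tau^{-2}$, so the diagram contracts.

Now let $b>0$. We show that $Q^0$ contracts. Say that a diagram has \emph{type
$\theta$} if $(\alpha,\beta,\gamma)=(1,2,1)$, $r_1\leq r_2\leq r_3$, and
\[
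(a_1,a_2,a_3)=\kappa\,(2\theta^2,\ \theta^2+\theta+1,\ \theta^2-\theta+1)
\qquad\text{with }\kappa>0,\ \theta>1.
\]
Define $\kappa_0,\theta_0$ by $A-2=2\kappa_0$ and $1-b=2\kappa_0\theta_0$. Then
\begin{equation}\label{eq:B}
B=2\kappa_0(\theta_0-1),
\end{equation}
so $\theta_0>1$. For $Q^0$ we have $a_2-a_3=2\kappa_0\theta_0$,
$a_2+a_3-a_1=2\kappa_0$ and, by \eqref{eq:null}, $a_1=2\kappa_0\theta_0^2$. Thus
$Q^0$ has type $\theta_0$. From $a_2=A-1$ we also get
$\kappa_0(\theta_0^2+\theta_0-1)=1$, and hence
\begin{equation}\label{eq:gap}
(1-b)(\theta_0-1)=1+\kappa_0(\theta_0^2-3\theta_0+1).
\end{equation}

\smallskip\noindent\emph{Step 1: reduction to $\theta\notin(2,\tau^2)$.}
Take a diagram of type $\theta\in(2,\tau^2)$ and apply the formula for $\bs$
three times. This restores $(\alpha,\beta,\gamma)=(1,2,1)$ and produces
functions $\varphi_4,\varphi_5,\varphi_6$. The values at $A$ of
$\varphi_3,\dots,\varphi_6$ are $\kappa$ times
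\[
\theta^2-\theta+1\ >\ 2\ >\ \theta^2-3\theta+3\ >\ \theta^2-5\theta+7\ >\ 0.
\]
Their slopes are nondecreasing, since at each stage
$\alpha r_2+\gamma r_3-r_1\geq r_3$. So their zeros increase strictly and stay
below $A$, and all three mutations are available. The new diagram has type
$1/(\theta-2)$, and its $a_1$ is $2\kappa$, less than a quarter of the old one.

If this can be repeated forever, then $t_1\to A$ with $t_1<t_2<t_3<A$, and we
are done. Otherwise we reach a diagram $Q$ of type $\theta\notin(2,\tau^2)$. If
$Q\neq Q^0$ then $\theta_0>2$, so by \eqref{eq:B} the constants of $Q$ satisfy
\begin{equation}\label{eq:small}
2\kappa\theta<2\kappa\theta^2\leq2\kappa_0<B.
\end{equation}

\smallskip\noindent\emph{Step 2: moving a vertex to $t\geq A$.}
Starting from $Q$, apply $\by$ for as long as $a_3>0$. After $j$ steps $a_1$ is
unchanged, $r_2\leq r_3$, and
\[
(\alpha,\beta,\gamma)=(2j+1,\,2,\,1-2j),\qquad a_2-a_3=2\kappa\theta,\qquad
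a_3=\kappa(\theta^2-\theta+1-2j\theta).
\]
We check that the next $\by$ is available when $a_3>0$. The function
$2\varphi_3-\varphi_2$ has slope at least $1$ and is negative at $t_3$, so its
zero $t'$ exceeds $t_3$. We need $t'<P$. Its value at $A$ exceeds
$-2\kappa\theta$, so $t'<A+2\kappa\theta$. If $Q\neq Q^0$, this suffices by
\eqref{eq:small}.

If $Q=Q^0$, all slopes equal $1$, so $t'=t_3+1-b$ and we need $t_3<2$. Suppose
instead that $2\leq t_3<A$. Then $j\geq1$, so $a_3>0$ gives
$\theta^2-3\theta+1>0$, and $(2-b)(\theta-1)>\theta$ by \eqref{eq:gap}. Put
$n=j+2$. The class $C=nL-(n-1)e$, one of the blocking classes of \cite{BHM},
has area $t_3$ and satisfies the hypotheses of Lemma~\ref{lem:ech} with
$(p,q)=(1,2n)$. Using \eqref{eq:B}, $n(1-b)=t_3-b$ and $t_3\geq2$, we find
\[
2nB=2(t_3-b)\,\frac{\theta-1}{\theta}\geq t_3\,(2-b)\,\frac{\theta-1}{\theta}>t_3 .
\]
So $\min\{A,2nB\}>\omega(C)$, contradicting Lemma~\ref{lem:ech}.

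The process therefore stops at some $j\geq1$ with $a_2>0\geq a_3$. We have
$j=1$ exactly when $\theta\leq\tau^2$.

\smallskip\noindent\emph{Step 3: the case $\theta\geq\tau^2$.}
If $a_3=0$ then $a_2=2\kappa\theta<a_1$, and Lemma~\ref{lem:exact} applies. If
$a_3<0$ then $\theta\neq\tau^2$, so $j\geq2$ and Lemma~\ref{lem:growth} applies.

\smallskip\noindent\emph{Step 4: the case $\theta\leq2$.}
Here $j=1$ and $a_3=\kappa(\theta^2-3\theta+1)<0$. Apply $\mx$ three times. This
fixes $a_3$, and the other data are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
(\alpha,\beta,\gamma)&a_1/\kappa&a_2/\kappa\\ \hline
(3,2,-1)&2\theta^2&\theta^2-\theta+1\\
(3,1,-1)&\theta^2-\theta+1&\theta^2-3\theta+3\\
(3,1,-2)&\theta^2-3\theta+3&2(\theta-2)^2\\
(3,2,-5)&2(\theta-2)^2&5\theta^2-21\theta+21
\end{array}
\]
The mutations are available because $a_1>0$ in the first three rows. If
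$\theta=2$, the last diagram has values $(0,-\kappa,-\kappa)$, and
Lemma~\ref{lem:exact} applies to its mirror image. If $\theta<2$, it has $a_1>0$
and
\[
a_2-a_3=2\kappa(2-\theta)(5-2\theta)>0.
\]
Apply $\my$ for as long as $a_2<0$, which Lemma~\ref{lem:ends}(2) allows. Since
$\beta=2$, each step adds the displayed constant to both $a_2$ and $a_3$, and
takes $(\alpha,2,-\alpha-2)$ to $(\alpha+2,2,-\alpha-4)$. We stop with
$a_2\geq0>a_3$, $\alpha\geq3$, $\beta=2$ and $\gamma\leq-5$. Now
Lemma~\ref{lem:exact} applies if $a_2=0$, and Lemma~\ref{lem:growth} applies
if $a_2>0$.
\end{proof}

\end{document}
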